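\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\erf}{erf}

\title{The cutoff profile of the noisy voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox, Peres and Steif proved that the noisy voter model on $n$ sites has cutoff at time $\frac12\log n$, with a bounded window, when the voting rates are bounded and the voting chain has an almost uniform stationary distribution. Under exactly these hypotheses we determine the limit profile. At time $t_*+s$ the worst-case total variation distance converges to $\erf(e^{-s}/\sqrt8)$, where $e^{t_*}$ is the norm of an eigenfunction of the adjoint generator, and the constant configurations are asymptotically worst. No reversibility, symmetry, volume growth or smallness of the rates is assumed. Under a weaker hypothesis we also show that, from every initial state, the mixing time agrees up to $o(1)$ with the time at which the relative entropy reaches an explicit level. The main tool is a dimension-free theorem on polynomial approximation under the stationary law.
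\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of $n$ sites, and let $q(x,y)$ be the jump rates of a continuous time Markov chain on $S$. We put $q(x,x)=0$ and $q_{\max}=\max_x\sum_yq(x,y)$. In the \emph{noisy voter model} with voting mechanism $(S,q)$, due to Granovsky and Madras \cite{GM}, each site holds an opinion, which we write as a spin $\pm1$. Site $x$ copies site $y$ at rate $q(x,y)$, and at rate 1 it replaces its spin by a fair coin toss. Thus, in the configuration $\eta\in\{-1,1\}^S$, the spin at $x$ flips at rate
\[
c_x(\eta)=\tfrac12+\sum_yq(x,y)1\{\eta_y\ne\eta_x\}.
\]

Write $\mu$ for the stationary law, $\mu^\xi_t$ for the law at time $t$ started from $\xi$, and $f^\xi_t=d\mu_t^\xi/d\mu$. Let
\[
d_\xi(t)=\|\mu^\xi_t-\mu\|_{\mathrm{TV}},\qquad \tmix^\xi(\vep)=\inf\{t:d_\xi(t)\le\vep\},
\]
and let $d(t)$ and $\tmix(\vep)$ be their maxima over $\xi$. The configuration of all $+1$'s is denoted by $\one$.

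Cox, Peres and Steif \cite{CPS} proved that $\tmix(\vep)=\frac12\log n+O_\vep(1)$ if the rates are bounded and $(S,q)$ has an almost uniform stationary distribution. Their upper bound is a comparison with the hypercube, and their lower bound uses a linear statistic. These bounds do not match inside the cutoff window. To locate the window exactly, define
\begin{equation}\label{eq:h}
h=\lim_{t\to\infty}e^t\bigl(f^{\one}_t-1\bigr),\qquad t_*=\log\|h\|_{L^2(\mu)}.
\end{equation}
We will see that the limit exists. It is an eigenfunction of the adjoint generator with eigenvalue $-1$. Recall that $\erf(z)=\frac2{\sqrt\pi}\int_0^ze^{-r^2}dr$. Here is our main result.

\begin{theorem}\label{thm:main}
Consider a sequence of chains $(S,q)$ with $n\to\infty$. Suppose that, for some constant $K$, each chain has $q_{\max}\le K$ and a stationary distribution $\pi$ with $\max\pi\le K\min\pi$. Then $t_*=\frac12\log n+O(1)$, and for every $s\in\R$,
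\begin{equation}\label{eq:main}
\lim_{n\to\infty}d(t_*+s)=\lim_{n\to\infty}d_{\one}(t_*+s)=\erf\bigl(e^{-s}/\sqrt8\bigr).
\end{equation}
In particular, $\tmix(\vep)=t_*-\log\bigl(\sqrt8\,\erf^{-1}(\vep)\bigr)+o(1)$ for every $\vep\in(0,1)$.
\end{theorem}

\begin{remark}
For random walk at a fixed rate $\lambda$ on regular graphs of diverging degree, $t_*=\frac12\log\frac n{1+\lambda}+o(1)$. In general $h$ is not close to a linear function of the spins, so linear statistics do not give the correct profile. Both facts are proved at the end of Section~\ref{s:main}.
\end{remark}

The hypotheses of Theorem~\ref{thm:main} are those of \cite[Theorem 1]{CPS}, and examples in that paper show that neither can simply be dropped. With unbounded rates the mixing time can stay bounded. On the star the chain started from $\one$ mixes in bounded time, although the worst-case mixing time diverges.

For $q\equiv0$, \eqref{eq:main} is the profile of the hypercube, found by Diaconis, Graham and Morrison \cite{DGM}. Ramadas \cite{R} proved an $O(\log n)$ mixing bound on all graphs, and Pymar and Rivera \cite{PR} studied the fluctuations of the stationary density of opinions. On the cycle the model is the stochastic Ising model, whose cutoff with a bounded window is due to Lubetzky and Sly \cite{LS}. The closest later work is by Caddeo and Lubetzky \cite{CL}. On bounded degree graphs of subexponential growth, and for any number of opinions, they proved cutoff from every initial state and located it up to a factor $1+o(1)$. These papers do not determine a limit profile when $q\not\equiv0$.

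Our second theorem treats every initial state, with no restriction on growth. Let $p_t$ be the transition matrix of $(S,q)$. We assume only that
\begin{equation}\label{eq:H}
q_{\max}\le K\qquad\text{and}\qquad w(y):=\sum_x\int_0^\infty e^{-t}p_t(x,y)\,dt\le K\quad\text{for all }y.
\end{equation}
The hypotheses of Theorem~\ref{thm:main} imply this, because $\sum_xp_t(x,y)\le\pi(y)/\min\pi$. The directed path, with $q(x,x+1)=1$, satisfies \eqref{eq:H} with $K=2$, although its stationary distribution is a point mass. Let
\[
H_\xi(t)=\mu^\xi_t(\log f^\xi_t),\qquad \tent^\xi(\delta)=\inf\{t:H_\xi(t)\le\delta\}.
\]

\begin{theorem}\label{thm:all}
Consider a sequence of chains with $n\to\infty$ that satisfy \eqref{eq:H} for a fixed $K$. For all $\vep,\vep'\in(0,1)$, uniformly in the initial state $\xi$:
\begin{itemize}
\item[(i)] $\tmix^\xi(\vep)\ge c\log n-O(1)$, where $c=c(K)>0$, and $\tmix^\xi(\vep)-\tmix^\xi(\vep')=O(1)$;
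\item[(ii)] $\tmix^\xi(\vep)=\tent^\xi\bigl(4\erf^{-1}(\vep)^2\bigr)+o(1)$.
\end{itemize}
\end{theorem}

Part (ii) expresses the relation $d=\erf(\sqrt H/2)$, which holds between two translates of a Gaussian law. We prove it by showing that $\log f_t^\xi$ is asymptotically normal. The difficulty is that the dynamics is in general not reversible, $\mu$ has no known Gibbs description, and on an expander the system cannot be cut into independent blocks. The following theorem, which we state separately for its own interest, takes the place of such structure. Here $\nabla$ is the discrete gradient.

\begin{theorem}\label{thm:poly}
For all $K$ and $\vep>0$ there is $k$ such that, under \eqref{eq:H}, every function $F$ on $\{-1,1\}^S$ is within $L^2(\mu)$ distance $\vep\|\nabla F\|_{L^2(\mu)}$ of a polynomial of degree at most $k$.
\end{theorem}

For product measures this follows at once from Fourier analysis. Low-degree approximation for some Gibbs measures was obtained, by other methods, in \cite{CGMV}. Our proof rests on a dimension-free sector condition, which lets us continue a large-time estimate analytically to small times.

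Three ideas are taken from earlier work. The use of the stringy tree theorem of Evans, Kenyon, Peres and Schulman \cite{EKPS} comes from \cite{CPS}. The differential inequality for entropy comes from Salez \cite{Sa} and Pedrotti and Salez \cite{PS1}. (Given our Poincar\'e inequality, the window bound in Theorem~\ref{thm:all}(i) also follows from \cite{PS2}.) The decomposition of a polynomial into asymptotically Gaussian ones is modelled on results of De and Servedio \cite{DS} and Herry, Malicet and Poly \cite{HMP} for independent variables.

Section~\ref{s:back} fixes notation. Theorem~\ref{thm:poly} is proved in Section~\ref{s:poly}, Theorem~\ref{thm:all} in Section~\ref{s:all}, and a more detailed form of Theorem~\ref{thm:main} in Section~\ref{s:main}.

\section{Background}\label{s:back}

From now on \eqref{eq:H} is in force. Positive constants $C,c$ depend only on $K$ and on their subscripts. We write $t_0\ge1$ for a constant depending only on $K$, which is enlarged finitely many times. We drop $\xi$ from the notation when it is fixed.

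Let $Q$ be the generator of $(S,q)$, and put $M=Q-I$. Then $wM=-\one$, that is,
\[
\Bigl(1+\sum_xq(y,x)\Bigr)w(y)=1+\sum_xw(x)q(x,y).
\]
Hence $1/(1+K)\le w\le K$, and the row and column sums of $(|M(x,y)|)$ are at most $C$. By Schur's test this matrix has norm at most $C$ on $\ell^2(S)$. Since $w$ has average 1, we have $K\ge1$. Put $\gamma=1/(2K)\le1/2$, and write $w(D)=\sum_{x\in D}w(x)$.

Let $\eta^x$ be $\eta$ flipped at $x$, and let $\eta^{x,\pm}$ be $\eta$ with the spin at $x$ set to $\pm1$. Define
\[
\partial_xF(\eta)=\tfrac12\bigl(F(\eta^{x,+})-F(\eta^{x,-})\bigr),\qquad\nabla^rF=(\partial_{x_1}\cdots\partial_{x_r}F)_{x_1,\dots,x_r\in S}.
\]
The tensor $\nabla^rF$ is \emph{proper}, meaning that it is symmetric and vanishes when two indices agree. The product rule is
\begin{equation}\label{eq:leib}
\partial_x(FG)=F\partial_xG+(\partial_xF)\,G(\eta^x),\qquad G(\eta^x)=G-2\eta_x\partial_xG.
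\end{equation}
Functions may take values in a Euclidean space of any dimension, with norm $|\cdot|$, and $\|F\|=\mu(|F|^2)^{1/2}$. Linear $L^2$ inequalities extend to such functions by summing over coordinates. Degree always refers to the multilinear expansion.

The generator of the noisy voter model is $LF=\sum_x(M\eta)_x\partial_xF$. It does not increase degrees. Put $P_t=e^{tL}$. Then $\mu_t^\xi(\eta_x)=e^{-t}(p_t\xi)_x$ and $\mu(\eta_x)=0$. Let $\Gamma(F,G)=4\sum_xc_x\langle\partial_xF,\partial_xG\rangle$ and $\Gamma(F)=\Gamma(F,F)$. We use the standard relations
\begin{gather}
\|\nabla F\|^2\le\tfrac12\mu(\Gamma(F))=-\mu\langle F,LF\rangle,\label{eq:dir}\\
\Var_{\mu_t^\xi}F=\int_0^t\mu_u^\xi\bigl(\Gamma(P_{t-u}F)\bigr)du,\qquad
\Cov_\mu(F,G)=\int_0^\infty\mu\bigl(\Gamma(P_sF,P_sG)\bigr)ds.\label{eq:cov}
\end{gather}
By \eqref{eq:leib},
\begin{equation}\label{eq:comm}
\partial_yLF=L\partial_yF+\sum_xM(x,y)(\partial_xF)(\eta^y).
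\end{equation}
Iterating this gives, for a constant proper tensor $\bu$ of order $r\ge1$,
\begin{equation}\label{eq:commr}
\langle\bu,\nabla^rLF\rangle=L\langle\bu,\nabla^rF\rangle+\langle\bu',\nabla^rF\rangle+\langle U,\nabla^{r+1}F\rangle,
\end{equation}
where
\begin{align*}
\bu'(x,y_2,\dots,y_r)&=r\sum_yM(x,y)\bu(y,y_2,\dots,y_r),\\
U(x,y_1,\dots,y_r)&=-2r\,q(x,y_1)\bu(y_1,\dots,y_r)\eta_{y_1}.
\end{align*}
Note that $|\bu'|+|U|\le C_r|\bu|$.

We next recall the graphical representation. A \emph{move} $a$ is a map on configurations of one of two kinds. An \emph{arrow} makes $x$ copy $y$, involves the sites $x$ and $y$, and has rate $r_a=q(x,y)$. A \emph{mark} sets the spin at $x$ to a specified sign, involves only $x$, and has rate $r_a=1/2$. The moves involving a given site have total rate at most $C$. Let $\omega$ be the Poisson process of points $z=(a,s)$ with intensity $dz=r_a\,ds$. If $\Phi_{u,t}$ is the composition of its moves in $(u,t]$, then $\eta_t=\Phi_{u,t}(\eta_u)$. Following arrows backward in time from $(x,t)$, and ignoring marks, gives the \emph{backward path} of $(x,t)$. These paths are coalescing $q$-chains.

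Theorem 6.1 of \cite{EKPS} says the following. Propagate a spin from the root of a finite tree, flipping it independently on each edge with a prescribed probability in $(0,\frac12]$. Do the same on the stringy tree, in which the root-to-leaf paths have been made edge-disjoint. Then one Markov kernel, the same for both root values, turns the leaf spins of the stringy tree into those of the tree.

As in \cite[Section 3.2]{CPS}, this has the following consequence. Let $R_y=R_y(t)$ be the set of $x$ whose backward path from $(x,t)$ ends at $(y,0)$.
\begin{itemize}
\item[(S)] Given the arrows, the restrictions of $\eta_t$ to the sets $R_y$ are independent. The restriction to $R_y$ is the image of $|R_y|$ independent spins of mean $e^{-t}\xi_y$ under a Markov kernel that does not depend on $\xi$.
\end{itemize}
Write $\mu=\int\mu_t^{\xi'}\mu(d\xi')$ and use the joint convexity of $(p,p')\mapsto p^4/p'^3$. By (S), $\mu(f_t^4)$ is at most the corresponding quantity for $n$ independent spins of means $e^{-t}$ and $-e^{-t}$. With Jensen's inequality, this gives
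\begin{equation}\label{eq:L4}
3H(t)\le\log\mu(f_t^4)\le Cne^{-2t}\qquad(t\ge1).
\end{equation}

\section{The sector condition and the proof of Theorem~\ref{thm:poly}}\label{s:poly}

\subsection{Finite energy and smoothing}

\begin{lemma}\label{lem:fe}
For any initial law, any $t\ge1$, and all $x$ and $\eta$, we have $\mu_t(\eta^x)\le C\mu_t(\eta)$. In particular $\mu(\eta^x)\le C\mu(\eta)$.
\end{lemma}

\begin{proof}
It suffices to prove that $P_1(\xi,\eta^x)\ge cP_1(\xi,\eta)$ for all $\xi,\eta,x$. Relative to independent rate 1 flips started from $\xi$, the trajectory $\zeta$ on $[0,1]$ has density $e^{W(\zeta)}$, where
\[
W(\zeta)=\sum_y\Bigl(\sum_{s:\ y\text{ flips at }s}\log c_y(\zeta_{s-})+\int_0^1(1-c_y(\zeta_s))\,ds\Bigr).
\]
Let $N_y$ count the flips of $y$, and put $Y_x=\sum_yq(y,x)N_y$. For $y\neq x$, changing the spin at $x$ changes $c_y$ by at most $q(y,x)$. So if $\zeta'$ differs from $\zeta$ only in the path of $x$, then
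\begin{equation}\label{eq:W}
|W(\zeta)-W(\zeta')|\le C(1+N_x+N'_x+Y_x).
\end{equation}

Let $\lambda$ and $\lambda'$ be the reference laws of the path of $x$ conditioned to end at $\eta_x$ and at $-\eta_x$. Both conditioning events have probability at least $1/3$. Let $\hat\E$ refer to the noisy voter model conditioned to end at $\eta$. Under this law, given the other paths, the path of $x$ has $\lambda$-density at most $e^{C(1+N_x+Y_x)}$. This follows from \eqref{eq:W} and Jensen's inequality for the normalizing constant. Hence, for every $\theta>0$,
\[
\theta\,\hat\E[N_x\mid\text{other paths}]\le\log\hat\E[e^{\theta N_x}\mid\text{other paths}]\le C_\theta+CY_x.
\]
So the finite number $m=\max_x\hat\E N_x$ satisfies $\theta m\le C_\theta+Cm$. A large $\theta$ gives $m\le C$. By \eqref{eq:W} and Jensen's inequality again,
\[
\frac{P_1(\xi,\eta^x)}{P_1(\xi,\eta)}\ge\frac13\,\hat\E\int e^{W(\zeta')-W(\zeta)}\,d\lambda'\ge c.\qedhere
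\]
\end{proof}

\begin{lemma}\label{lem:smooth}
For $t\ge t_0$ and $k\ge1$, pointwise,
\[
|\nabla^kP_tF|^2\le k!\,\bigl(Ce^{-(1+\gamma)t}\bigr)^kP_t(|F|^2).
\]
\end{lemma}

\begin{proof}
Take $F$ real, fix $\xi$, and condition on the arrows $\mathcal Z$. Let $\kappa_y^\pm$ be the law of $\eta_t$ on $R_y$ when $\xi_y=\pm1$. Let $s_y$ be the density of $\frac12(\kappa_y^+-\kappa_y^-)$ with respect to $\kappa_y^{\xi_y}$. The $s_y$ are conditionally independent and centred. Markov kernels do not increase the $\chi^2$ divergence, so by (S) the conditional variance of $s_y$ is at most
\[
\chi_y:=(1+\delta)^{|R_y|}-1,\qquad\delta=5e^{-2t}\ge\frac{4e^{-2t}}{1-e^{-2t}}.
\]
For $B\subset S$, write $\partial_B$, $s_B$ and $\chi_B$ for the products over $y\in B$. Then $\partial_BP_tF(\xi)=\E g_B$, where $g_B=\E[F(\eta_t)s_B\mid\mathcal Z]$. Bessel's inequality gives $\sum_Bg_B^2/\chi_B\le\E[F(\eta_t)^2\mid\mathcal Z]$, with $0/0=0$. Since $(\E g_B)^2\le\E\chi_B\cdot\E[g_B^2/\chi_B]$, we get
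\[
\sum_{|B|=k}(\partial_BP_tF)^2\le\max_{|B|=k}\E\chi_B\cdot P_t(F^2).
\]

Next, $\E\chi_B\le\prod_{y\in B}\E\chi_y$. Indeed, $\chi_y=\sum_{A\ne\emptyset}\delta^{|A|}1\{A\subset R_y\}$, and
\[
\P(A_y\subset R_y\text{ for all }y\in B)\le\prod_{y\in B}\P(A_y\subset R_y).
\]
To see the last inequality, couple the backward paths from the sets $A_y$ with independent coalescing systems until two different systems meet. On the event on the left, no such meeting occurs.

It remains to bound $\E\chi_y$. The process $w(R_y(s))$ has drift $w(R_y)-|R_y|\le(1-2\gamma)w(R_y)$. Its jumps have size at most $K$ and total rate at most $Cw(R_y)$. Therefore $\exp(\theta e^{-(1-\gamma)s}w(R_y(s)))$ is a supermartingale whenever $0\le\theta\le c$. For $t\ge t_0$ we may take $\theta=(1+K)\delta e^{(1-\gamma)t}$. This yields $\E\chi_y\le e^{K\theta}-1\le Ce^{-(1+\gamma)t}$.
\end{proof}

\subsection{The sector condition}
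Changing one spin in the past flips a whole cluster of spins in the present. The next lemma shows that, in mean square, these cluster flips are controlled by single flips, however large $K$ is.

\begin{lemma}\label{lem:energy}
Fix any initial law, a time $t\ge1$ and a real function $F$. Put $\cE(u)=\E\,\mu_u(|\nabla(F\circ\Phi_{u,t})|^2)$. Then
\[
\int_1^t\cE(u)\,du\le C\mu_t(|\nabla F|^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: short times.} With $G=F\circ\Phi_{u,t}$,
\[
-\cE'(u)=\sum_ar_a\,\E\,\mu_u\bigl(|\nabla(G\circ a)|^2-|\nabla G|^2\circ a\bigr).
\]
If $a$ is a mark, the expression in parentheses is at most 0. If $a$ makes $x$ copy $y$, it is at most the square of $\partial_y(G\circ a)=\partial_xG(\eta^{y,+})+\partial_yG(\eta^{x,-})$. By Lemma~\ref{lem:fe}, $-\cE'\le C\cE$ on $[1,t]$. Thus
\begin{equation}\label{eq:short}
\cE(u)\le e^{C(t-u)}\mu_t(|\nabla F|^2)\qquad(1\le u\le t).
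\end{equation}

\emph{Step 2: survival given the present.} For $u\le s$, let $E_{x,s}$ be the event that the backward path of $(x,s)$ meets no mark during $(u,s]$. We claim that
\begin{equation}\label{eq:surv}
\P(E_{x,s}\mid\eta_s)\le e^{-(s-u)/2}.
\end{equation}
Condition on everything except the marks on this path. Then $E_{x,s}$ has probability $e^{-(s-u)}$, and on it $\eta_s$ equals a determined configuration $\eta$. Adding marks of sign $\eta_x$ to the path changes nothing. So $\eta_s=\eta$ has conditional probability at least $e^{-(s-u)/2}$. This proves \eqref{eq:surv}.

\emph{Step 3: long times.} Fix $u\in[1,t]$ and $y\in S$, and let $g=\partial_y(F\circ\Phi_{u,t})(\eta_u)$. Let $D_s$ be the set of $x$ whose backward path from $(x,s)$ reaches $(y,u)$ without meeting a mark. Then $g=0$ unless $D_t\ne\emptyset$.

For $z=(a,s)$ with $s\in(u,t]$, let $J(z)$ be the jump of $w(D_s)$ that the move $a$ would cause at time $s$. Let $I(z)$ indicate that $a$ involves a site of $D_{s-}$. Both are predictable, and
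\[
|J|\le KI,\qquad\sum_ar_aJ(a,s)=-|D_{s-}|,\qquad\sum_ar_aI(a,s)\le C_0|D_{s-}|.
\]
Put $\rho_s=e^{-\gamma(t-s)}$ and $d\tilde\omega=d\omega-dz$. Expanding $\rho_sw(D_s)$ and using $\gamma w(D)\le|D|/2$ gives
\[
w(D_t)\le K\rho_u+\int\rho J\,d\tilde\omega-\frac12\int_u^t\rho_s|D_s|\,ds.
\]
With $\theta=1/(4C_0)$ and $N=\int\rho I\,(d\omega+dz)$, it follows that
\begin{equation}\label{eq:drift}
w(D_t)+\theta N\le K\rho_u+\int\rho(J+\theta I)\,d\tilde\omega.
\end{equation}

A subscript $z$ will mean that the point $z$ has been added to $\omega$. The Mecke formula \cite[Theorem 4.1]{LP} states that $\E\int\psi(z,\omega)\,\omega(dz)=\E\int\psi(z,\omega+\delta_z)\,dz$. By predictability it gives $\E[g^2N]=\E\int\rho I(g_z^2+g^2)\,dz$, and also
\begin{align*}
\E\Bigl[g^2\int\rho(J+\theta I)\,d\tilde\omega\Bigr]&=\E\int\rho(J+\theta I)(g_z^2-g^2)\,dz\\
&\le\theta\,\E[g^2N]+C\,\E\int\rho I(g_z-g)^2dz.
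\end{align*}
Multiply \eqref{eq:drift} by $g^2$ and take expectations. The terms containing $N$ cancel, and $g^2w(D_t)\ge g^2/(1+K)$. So, once $t-u\ge t_0$,
\[
\E g^2\le C\,\E\int\rho I(g_z-g)^2dz\le C\,\E\int\rho I(X_z-X)^2dz,\qquad X:=F(\eta_t).
\]
In the last step we used that $I$ does not depend on $\eta_u$, and that the laws of $\eta_u^{y,\pm}$ are at most $C\mu_u$.

Now sum over $y$. The sum of the indicators $I(a,s)$ is at most the sum of $1_{E_{x,s}}$ over the sites $x$ involved in $a$. The variable $X_z-X$ depends only on $\eta_s$ and on the moves after time $s$. Also $\sum_ar_a\E(X_{(a,s)}-X)^2\le C\cE(s)$. Hence \eqref{eq:surv} gives, for $1\le u\le t-t_0$,
\[
\cE(u)\le C\int_u^te^{-\gamma(t-s)}e^{-(s-u)/2}\cE(s)\,ds\le Ce^{-\gamma(t-u)}\int_u^t\cE(s)\,ds.
\]
By Gronwall's inequality, $\int_1^t\cE\le C\int_{(t-t_0)\vee1}^t\cE$. Now apply \eqref{eq:short}.
\end{proof}

\begin{proposition}\label{prop:PS}
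For every $\xi$ and $t\ge t_0$ we have the Poincar\'e inequalities
\begin{equation}\label{eq:P}
\Var_{\mu^\xi_t}F\le C\mu^\xi_t(|\nabla F|^2),\qquad\Var_\mu F\le C\|\nabla F\|^2.
\end{equation}
Moreover, the sector condition holds: for real $F$ and $G$,
\begin{equation}\label{eq:sector}
|\mu(G\,LF)|\le C\|\nabla G\|\,\|\nabla F\|.
\end{equation}
\end{proposition}

\begin{proof}
By Jensen's inequality, the first integrand in \eqref{eq:cov} is at most $C\cE(u)$. So Lemma~\ref{lem:energy} handles $u\ge1$. By Lemma~\ref{lem:smooth}, applied to $F-\mu_t(F)$, the range $u\le1$ contributes at most $Ce^{-t}\Var_{\mu_t}F$. This is absorbed on the left after enlarging $t_0$. Letting $t\to\infty$ gives the inequality for $\mu$.

For \eqref{eq:sector}, write $B(G,F)=\mu(G\,LF)$, $F_s=F\circ\Phi_{0,s}$ and $G_s=G\circ\Phi_{0,s}$. The function $s\mapsto\E B(G_s,F_s)$ tends to 0, because $\Phi_{0,s}$ is eventually a constant map. Conditioning on the first move shows that its derivative is $\E B'(G_s,F_s)$, where
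\[
B'(G,F)=\sum_ar_a\bigl(B(G\circ a,F\circ a)-B(G,F)\bigr).
\]
Stationarity gives $\sum_ar_aB(G,F)=\sum_ar_a\,\mu((G\,LF)\circ a)$. Therefore
\[
B'(G,F)=\sum_{a,b}r_ar_b\,\mu\bigl[G(a\eta)\bigl(F(ab\eta)-F(ba\eta)\bigr)\bigr].
\]
By antisymmetry in $(a,b)$, we may replace $G(a\eta)$ by $G(a\eta)-G(\eta)$. Only pairs of moves involving a common site contribute. If $a$ and $b$ update $x$ and $x'$, then by Lemma~\ref{lem:fe} the expectation is at most $C\|\partial_xG\|(\|\partial_xF\|+\|\partial_{x'}F\|)$ in absolute value. The moves sharing a site with a given move have bounded total rate. So Cauchy--Schwarz gives $|B'(G,F)|\le C\|\nabla G\|\|\nabla F\|$, and hence
\[
|B(G,F)|\le C\int_0^\infty\E\bigl[\|\nabla G_s\|\|\nabla F_s\|\bigr]ds.
\]
Lemma~\ref{lem:energy}, with initial law $\mu$ and $t\to\infty$, gives $\int_0^\infty\E\|\nabla F_s\|^2ds\le C\|\nabla F\|^2$. The same holds for $G$, and \eqref{eq:sector} follows.
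\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
For $F$ of degree at most $k$, put $\hat F=(\mu(\nabla^rF))_{0\le r\le k}$. The map $F\mapsto\hat F$ is triangular with respect to degree, so it is a bijection onto the families of proper tensors. Let $\Pi_k$ be the orthogonal projection of $L^2(\mu)$ onto the polynomials of degree at most $k$.

Given any $G$, choose $G_0$ of degree less than $k$ with $\mu(\nabla^r(G-G_0))=0$ for all $r<k$. Applying \eqref{eq:P} $k$ times gives
\begin{equation}\label{eq:iter}
\|G-G_0\|\le C^k\|\nabla^kG\|.
\end{equation}
With Lemma~\ref{lem:smooth}, this gives the operator norm bound
\[
\|(1-\Pi_k)P_t\|\le C^k\sqrt{k!}\,e^{-kt/2}\le e^{-k}\qquad\text{for }t\ge T_k:=\log k+C.
\]

By \eqref{eq:dir} and \eqref{eq:sector}, the numerical range of $-L$ on complex $L^2(\mu)$ lies in $\{|\operatorname{Im}z|\le C\operatorname{Re}z\}$. Hence $\|e^{zL}\|\le1$ on a sector $|\arg z|\le\pi/(2p)$, where $p>1$ depends only on $K$. The function
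\[
\log\|(1-\Pi_k)e^{zL}\|+\frac{2k}\pi\operatorname{Re}\arcsin\bigl((z/T_k)^p\bigr)
\]
is subharmonic and bounded above in this sector with $[T_k,\infty)$ removed. The second term equals $k$ on the slit and 0 on the two sides of the sector. So the boundary values are at most 0, and the maximum principle gives, for $0<\delta<1$,
\[
\|(1-\Pi_k)P_\delta\|\le\exp\Bigl(-\frac{2k}\pi(\delta/T_k)^p\Bigr).
\]
For fixed $\delta$ this tends to 0 as $k\to\infty$.

Let $P_s^*$ be the adjoint of $P_s$ in $L^2(\mu)$. By \eqref{eq:dir}, $\int_0^\infty\|\nabla P_s^*G\|^2ds\le\|G\|^2$. So \eqref{eq:sector} gives
\[
|\mu(G(F-P_\delta F))|\le\int_0^\delta|\mu(P_s^*G\,LF)|\,ds\le C\sqrt\delta\,\|G\|\|\nabla F\|.
\]
Assuming, as we may, that $\mu(F)=0$, we conclude that
\[
\|(1-\Pi_k)F\|\le C\bigl(\sqrt\delta+\|(1-\Pi_k)P_\delta\|\bigr)\|\nabla F\|.
\]
Choose $\delta$ small and then $k$ large.\qed

\section{Gaussian limits and the proof of Theorem~\ref{thm:all}}\label{s:all}

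\subsection{Polynomials of bounded degree}

\begin{lemma}\label{lem:poly}
If $F$ has degree at most $k$, then $\|LF\|\le C_k\|\nabla F\|$,
\[
\|\nabla F\|+\|F\|_{L^4(\mu)}\le C_k\|F\|,\qquad\text{and}\qquad c_k|\hat F|\le\|F\|\le C_k|\hat F|.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, for all target spaces at once. By \eqref{eq:P}, \eqref{eq:comm} and Lemma~\ref{lem:fe},
\[
\|LF\|\le C\|\nabla LF\|\le C\|L\nabla F\|+C\|\nabla F\|\le C_k\|\nabla F\|.
\]
Then \eqref{eq:dir} gives $\|\nabla F\|^2\le C_k\|F\|\|\nabla F\|$. Next, $\bigl|\nabla|F|^2\bigr|\le2|F||\nabla F|+2|\nabla F|^2$, so \eqref{eq:P} gives
\[
\|F\|_{L^4}^2\le\|F\|^2+C\|F\|_{L^4}\|\nabla F\|_{L^4}+C\|\nabla F\|_{L^4}^2.
\]
The $L^4$ bound follows by induction. The comparison with $|\hat F|$ follows by iterating the gradient bound and \eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:comp}
Suppose that $t\ge t_0$ and $d_\xi(t)\le1-\vep$. If $F$ has degree at most $k$ and $0\le s\le t$, then
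\[
\mu_{t-s}(|F|^2)\le C_{k,\vep}e^{C_ks}\|F\|^2.
\]
Consequently $t\ge c\log n-C_\vep$.
\end{lemma}

\begin{proof}
The measure $\mu\wedge\mu_t$ has mass at least $\vep$. Integrating the triangle inequality against it gives
\[
\vep|\mu_t(F)-\mu(F)|\le(\Var_\mu F)^{1/2}+(\Var_{\mu_t}F)^{1/2}.
\]
The case $s=0$ now follows by induction on $k$, using \eqref{eq:P} and Lemma~\ref{lem:poly}. In general $\mu_{t-s}(|F|^2)=\mu_t(e^{-sL}|F|^2)$, and $L$ has norm at most $C_k$ on polynomials of degree at most $2k$. For the last claim take $s=t$ and $F=\sum_x\xi_x\eta_x$, which gives $n^2\le C_\vep e^{Ct}n$.
\end{proof}

For the rest of the paper we consider a sequence of systems with $n\to\infty$. To avoid repeated passage to subsequences, we fix a nonprincipal ultrafilter on the index set. Unmarked limits and asymptotic statements are taken along it. Ordinary convergence follows whenever the limit does not depend on the ultrafilter.

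A sequence of polynomials of bounded degree is \emph{bounded} if $\|F\|=O(1)$, and \emph{null} if $\|F\|\to0$. The bounded real sequences of degree at most $k$, modulo null ones, form a Hilbert space $\cA_k$ with inner product $\lim\mu(FG)$. By Lemma~\ref{lem:poly}, $L$ acts boundedly on $\cA_k$, and multiplication $\cA_j\times\cA_k\to\cA_{j+k}$ is continuous. In particular, a bounded sequence has bounded moments of all orders. Also, every closed $L$-invariant subspace of $\cA_k$ is invariant under $P_s$.

Call $A\in\cA_k$ \emph{flat} if $\max_x\|\partial_xA\|\to0$ and $\nabla\langle\bu,\nabla^rA\rangle$ is null for every $r\ge1$ and every bounded sequence of constant tensors $\bu$. The flat elements form a closed subspace of $\cA_k$. They will serve as Gaussian coordinates.

\begin{lemma}\label{lem:flat}
If $A$ is flat, then $\Gamma(A)-\mu(\Gamma(A))$ is null, and $P_sA$ is flat for each $s\ge0$.
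\end{lemma}

\begin{proof}
Let $r,j\ge1$, and regard $N=\nabla^{r+j}A$ as a linear map from $\R^{S^r}$ to $\R^{S^j}$. We first claim that $NU$ is null whenever $U=(U_i)_i$ is a bounded sequence with any number of components $U_i$ in $\R^{S^r}$. For the mean, we have
\[
|\mu(NU_i)|\le\sup_{|\bu|=1}\|\nabla^r\langle\bu,\nabla^jA\rangle\|\,\|U_i\|,
\]
and the supremum tends to 0. For the gradient, we have
\[
\partial_z(NU)=(\partial_zN)U+N\partial_zU-2\eta_z(\partial_zN)(\partial_zU).
\]
The first two terms have the same form as $NU$, with $\deg N+\deg U$ smaller. Up to the factor $2\eta_z$, the third is the diagonal $z=z'$ of $(\partial_zN)(\partial_{z'}U)$, which also has that form. The claim follows by induction and \eqref{eq:P}. In particular, for bounded $U$ with values in $\R^{S^r}$,
\begin{equation}\label{eq:const}
\bigl(\partial_z\langle U,\nabla^rA\rangle-\langle\partial_zU,\nabla^rA\rangle\bigr)_{z\in S}\quad\text{is null}.
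\end{equation}

Apply \eqref{eq:const} with $U_x=4c_x\partial_xA$. Up to a null error,
\[
\partial_z\Gamma(A)=\sum_xU_x\,\partial_z\partial_xA+4\sum_x(\partial_zc_x)\,\partial_xA(\eta^z)\,\partial_xA.
\]
The first term is null by the claim. Since $|\partial_zc_x|\le|M(x,z)|$, the second has squared norm at most $C_k\sum_x\|\partial_xA\|^4$, which tends to 0. The first assertion follows from \eqref{eq:P}.

It remains to show that $LA$ is flat. By \eqref{eq:comm}, $\max_y\|\partial_yLA\|\le C_k\max_x\|\partial_xA\|$. In the second condition we may take $\bu$ proper and use \eqref{eq:commr}. The first two terms on its right have null gradients. For the third we use \eqref{eq:const} and the bound
\[
|\langle\partial_zU,\nabla^{r+1}A\rangle|\le C_r|\bu(z,\cdot)|\,|\nabla^r\partial_zA|.
\]
After squaring, integrating and summing over $z$, this is at most $C_{k,r}|\bu|^2\max_z\|\partial_zA\|^2\to0$.
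\end{proof}

\begin{lemma}\label{lem:gauss}
Let the sequences $\xi$ and $t$ satisfy $\lim d_\xi(t)<1$. Let $A$ be flat, and let $\phi$ be a function of a bounded number of spins with $|\phi|\le1$. Then
\[
\mu_t(\phi e^{iA})=\mu(\phi)\exp\bigl(i\mu_t(A)-\tfrac12\Var_\mu A\bigr)+o(1).
\]
The same holds with $\mu$ in place of $\mu_t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:comp}, applied at time $t\vee t_0$, shows that $t\to\infty$. Fix $T\ge t_0$. For $s\le T$ put $A_s=P_sA$, $\phi_s=P_s\phi$, $\delta_x=A_s(\eta^x)-A_s(\eta)$ and $\psi(s)=\mu_{t-s}(\phi_se^{iA_s})$. Then
\[
\psi'(s)=-\mu_{t-s}\Bigl(e^{iA_s}\sum_xc_x\bigl[\phi_s(e^{i\delta_x}-1-i\delta_x)+(\phi_s(\eta^x)-\phi_s)(e^{i\delta_x}-1)\bigr]\Bigr).
\]
Suppose that $\phi$ depends on $l$ spins. Each of their backward paths avoids marks for time $s$ with probability $e^{-s}$, so $\sum_x\|\partial_x\phi_s\|_\infty\le le^{-s}$. By Lemmas \ref{lem:poly}, \ref{lem:comp} and \ref{lem:flat}, the quantities
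\[
\max_x\mu_{t-s}|\delta_x|,\qquad\sum_x\mu_{t-s}|\delta_x|^3,\qquad\mu_{t-s}\bigl|\Gamma(A_s)-\mu(\Gamma(A_s))\bigr|
\]
tend to 0. They do so uniformly on $[0,T]$, since $s\mapsto A_s$ is uniformly Lipschitz in norm. As $\sum_xc_x\delta_x^2=\Gamma(A_s)$, we obtain $\psi'=\frac12\mu(\Gamma(A_s))\psi+o(1)$. By \eqref{eq:cov},
\[
\psi(0)=\psi(T)\exp\bigl(-\tfrac12\Var_\mu A+\tfrac12\Var_\mu A_T\bigr)+o(1).
\]
By \eqref{eq:P} and Lemma~\ref{lem:smooth}, the variances of $A_T$ under $\mu$ and $\mu_{t-T}$ are at most $Ce^{-T}(\mu(A^2)+\mu_t(A^2))$, which is $O(e^{-T})$. Moreover $\mu_{t-T}(A_T)=\mu_t(A)$ and $|\phi_T-\mu(\phi)|\le2le^{-T}$. Now let $T\to\infty$. The proof for $\mu$ is identical.
\end{proof}

\begin{lemma}\label{lem:struct}
Let $\cB$ be the algebra generated by the flat elements and by the sequences of single spins $\eta_x$. Then $\cB\cap\cA_k$ is dense in $\cA_k$ for every $k$.
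\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $\cB_k$ be the closure of $\cB\cap\cA_k$. By Lemma~\ref{lem:poly}, $\nabla^k$ identifies $\cA_k/\cA_{k-1}$, up to equivalence of norms, with the Hilbert space of bounded sequences of proper tensors of order $k$ modulo null ones. Since $\cB_k\supset\cA_{k-1}$, the image of $\cB_k$ is closed. Let $\bu$ be orthogonal to this image. Let $A$ be the polynomial with $\hat A=(0,\dots,0,\bu)$. It suffices to show that $A$ is flat, for then $\bu$ is orthogonal to itself.

If $k=1$, orthogonality to the images of all single spins means that $\max_x|\bu(x)|\to0$. So $A$ is flat.

If $k\ge2$ and $1\le r<k$, then by induction $\cB_k$ contains $FG$ for all $F\in\cA_r$ and $G\in\cA_{k-r}$. We have
\[
\langle\bu,\nabla^k(FG)\rangle=\binom kr\langle\bu,\nabla^rF\otimes\nabla^{k-r}G\rangle,
\]
and the two factors on the right are arbitrary bounded proper tensors. So the operator norm of $\bu$, as an $S^r\times S^{k-r}$ matrix, tends to 0. By the norm equivalence in Lemma~\ref{lem:poly}, $\sup_{|\mathbf v|=1}\|\langle\mathbf v,\nabla^rA\rangle\|\to0$. For $r\ge k$, $\nabla^rA$ is constant. Hence $A$ is flat.
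\end{proof}

\subsection{The likelihood ratio}
Fix a sequence of initial states and let $t\ge t_0$. Put $\delta_x=\log f_t(\eta^x)-\log f_t(\eta)$. From $H'(t)=\mu_t(L\log f_t)$ and $\mu(Lf_t)=0$ we get
\[
-H'(t)=\sum_x\mu_t\bigl(c_x(e^{\delta_x}-1-\delta_x)\bigr).
\]
By Lemma~\ref{lem:fe}, $|\delta_x|\le C$. So $-H'(t)$ is comparable to both $\mu_t(|\nabla\log f_t|^2)$ and $\|\nabla\sqrt{f_t}\|^2$. Using \eqref{eq:P} and the standard bound $d_\xi(t)^2\le1-\mu(\sqrt{f_t})^2$, we obtain
\begin{equation}\label{eq:fisher}
d_\xi(t)^2+\Var_{\mu_t}(\log f_t)+\|\nabla\sqrt{f_t}\|^2\le-CH'(t).
\end{equation}

For a sequence of times $t$, define
\[
\sigma=\sup\bigl\{\lim\mu_t(A):A\text{ flat},\ \mu(A)=0,\ \|A\|\le1\bigr\}.
\]
If $H(t)$ is bounded, then $f_t$ is uniformly integrable, so $\lim d_\xi(t)<1$ and Lemma~\ref{lem:gauss} applies. Relative entropy decreases under maps and is weakly lower semicontinuous. Therefore
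\begin{equation}\label{eq:sigma}
\sigma^2/2\le\lim H(t).
\end{equation}
Call a sequence of times $t\ge t_0$ \emph{good} if both $H(t)$ and $H'(t)$ are bounded. Since $H$ is decreasing and nonnegative, any interval of fixed length in $[t_0,\infty)$ on which $H$ is bounded contains good times.

\begin{proposition}\label{prop:LAN}
At good times, the law of $f_t$ under $\mu$ converges to that of $e^{\sigma Z-\sigma^2/2}$, where $Z$ is standard normal. Moreover
\[
\lim d_\xi(t)=\erf(\sigma/\sqrt8),\qquad\lim H(t)=\sigma^2/2.
\]
\end{proposition}

\begin{proof}
Fix $\vep>0$. By \eqref{eq:fisher} we can apply Theorem~\ref{thm:poly} to $\sqrt{f_t}$, and then Lemma~\ref{lem:struct}. This gives a fixed polynomial $\Psi$ and a vector $X=(A_1,\dots,A_m,\eta_{x_1},\dots,\eta_{x_l})$, with the $A_i$ flat, such that
\begin{equation}\label{eq:Psi}
\lim\mu\bigl|f_t-\Psi(X)^2\bigr|\le\vep.
\end{equation}
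We may take the $A_i$ centred and orthonormal. By Lemma~\ref{lem:gauss}, the laws of $X$ under $\mu$ and under $\mu_t$ converge to $\nu=\mathcal N(0,I)\otimes\kappa$ and $\nu'=\mathcal N(b,I)\otimes\kappa$. The law $\kappa$ of the spins is the same in both, and $b_i=\lim\mu_t(A_i)$, so $|b|\le\sigma$.

All moments of $X$ are bounded. Testing \eqref{eq:Psi} against bounded continuous functions of $X$ therefore gives $\nu|d\nu'/d\nu-\Psi^2|\le\vep$. Under $\nu$, the density $d\nu'/d\nu$ has the law of $e^{|b|Z-|b|^2/2}$. So this law is within $L^1$-Wasserstein distance $2\vep$ of the limit law of $f_t$. Letting $\vep\to0$, we find that the limit law is that of $e^{\sigma'Z-\sigma'^2/2}$ for some $\sigma'\in[0,\sigma]$.

By \eqref{eq:fisher}, $\mu(f_t\log^2f_t)$ is bounded, so $f_t$ and $f_t\log f_t$ are uniformly integrable. Hence $\lim d_\xi(t)=\erf(\sigma'/\sqrt8)$ and $\lim H(t)=\sigma'^2/2$. Finally, \eqref{eq:sigma} forces $\sigma'=\sigma$.
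\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
It suffices to treat an arbitrary sequence of initial states. Let $\tau=\tmix^\xi(\vep)$. The lower bound on $\tau$ is Lemma~\ref{lem:comp} at time $\tau\vee t_0$. In particular $\tau\ge t_0$ for large $n$.

We use the reverse Pinsker inequality of \cite{Sa}. Integrate $H(t)\le f_t+|\log f_t-H(t)|$ against $\mu\wedge\mu_t$ and apply \eqref{eq:fisher}. For $t\ge\tau$ this gives
\[
(1-\vep)H(t)\le1+\sqrt{-CH'(t)}.
\]
Thus $-H'\ge c_\vep H^2$ as long as $H\ge2/(1-\vep)$, and so
\begin{equation}\label{eq:Hbd}
H(\tau+s)\le C_\vep(1+1/s)\qquad(s>0).
\end{equation}
By \eqref{eq:fisher}, $H$ decreases at rate at least $c\vep'^2$ while $d_\xi\ge\vep'$. Hence $\tmix^\xi(\vep')\le\tau+C_{\vep,\vep'}$. Exchanging $\vep$ and $\vep'$ completes the proof of (i).

For (ii), put $H_*=4\erf^{-1}(\vep)^2$ and $\tau'=\tent^\xi(H_*)$. Bounded entropy keeps $d_\xi$ away from 1, so $\tau'\to\infty$ by (i). At good times, Proposition~\ref{prop:LAN} gives
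\begin{equation}\label{eq:dH}
\lim d_\xi(t)=\erf\bigl(\tfrac12\sqrt{\lim H(t)}\bigr).
\end{equation}
Fix $\delta>0$.

Suppose that $\tau'>\tau+3\delta$. By \eqref{eq:Hbd} there are good times in $[\tau+\delta,\tau+2\delta]$, and by \eqref{eq:dH} we have $\lim H\le H_*$ at these times. Since $H\ge H_*$ before $\tau'$, it follows that $H\to H_*$ throughout $[\tau+2\delta,\tau+3\delta]$. This interval therefore contains good times with $H'\to0$. At those times $d_\xi\to0$ by \eqref{eq:fisher}, while $d_\xi\to\vep$ by \eqref{eq:dH}. This is a contradiction.

Suppose instead that $\tau>\tau'+2\delta$. Then $d_\xi\ge\vep$ on $[\tau',\tau'+2\delta]$, so $H(\tau'+\delta)\le H_*-c\vep^2\delta$ by \eqref{eq:fisher}. At good times in $[\tau'+\delta,\tau'+2\delta]$, \eqref{eq:dH} gives $\lim d_\xi<\vep$, again a contradiction. Thus $\tau-\tau'\to0$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

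We prove a more detailed statement, whose first two parts need only \eqref{eq:H}.

\begin{theorem}\label{thm:detail}
\begin{itemize}
\item[(i)] The limit in \eqref{eq:h} exists, and $c\sqrt n\le\|h\|\le C\sqrt n$.
\item[(ii)] For every sequence of initial states $\xi$ there is $\alpha(\xi)\in[0,C]$ such that
\[
\lim d_\xi\bigl(\tfrac12\log n+s\bigr)=\erf\bigl(\alpha(\xi)e^{-s}/\sqrt8\bigr)\qquad\text{for all }s\in\R.
\]
Moreover $\alpha(\one)=\lim\|h\|/\sqrt n$.
\item[(iii)] Under the hypotheses of Theorem~\ref{thm:main}, $\alpha(\xi)\le\alpha(\one)$.
\end{itemize}
\end{theorem}

To deduce Theorem~\ref{thm:main}, note that the convergence in (ii) is locally uniform in $s$, by monotonicity. We may therefore replace $s$ by $s+\log(\|h\|/\sqrt n)$. Apply this to $\one$ and to a state that is worst at time $t_*+s$. By (iii), both distances converge to $\erf(e^{-s}/\sqrt8)$, along every ultrafilter.

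\subsection{Proof of Theorem~\ref{thm:detail}(i) and (ii)}
For $v\in[-1,1]^S$ and $u\ge0$, define
\[
\beta_u^v(F)=\frac{e^u}{\sqrt n}\sum_yv_y\,\mu(\partial_yP_uF).
\]
For $u\ge t_0$, write $P_uF=\mu(F)+\sum_y\mu(\partial_yP_uF)\eta_y+G_u$. By \eqref{eq:iter} and Lemma~\ref{lem:smooth} with $k=2$,
\begin{equation}\label{eq:rem}
\|G_u\|\le C\|\nabla^2P_uF\|\le Ce^{-(1+\gamma)u}\|F\|.
\end{equation}
Integrating the decomposition against $\mu_{t-u}$ gives
\begin{equation}\label{eq:lin}
\mu_t(F)-\mu(F)=\sqrt n\,e^{-t}\beta_u^{p_{t-u}\xi}(F)+\mu_{t-u}(G_u).
\end{equation}

Since $M\one=-\one$, equations \eqref{eq:leib} and \eqref{eq:comm} give
\begin{equation}\label{eq:dbeta}
\frac d{du}\beta_u^{\one}(F)=-\frac{2e^u}{\sqrt n}\sum_{x,y}q(x,y)\,\mu(\eta_y\partial_x\partial_yP_uF).
\end{equation}
As $\sum q(x,y)^2\le K^2n$, this is at most $Ce^{-\gamma u}\|F\|$ in absolute value for $u\ge t_0$. So there is a function $h$ such that
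\begin{equation}\label{eq:betah}
\bigl|\beta_u^{\one}(F)-n^{-1/2}\mu(hF)\bigr|\le Ce^{-\gamma u}\|F\|\qquad(u\ge t_0).
\end{equation}
For $\xi=\one$, the estimates \eqref{eq:rem}, \eqref{eq:lin} and \eqref{eq:betah} combine to give
\begin{equation}\label{eq:fh}
\|f^{\one}_t-1-e^{-t}h\|\le Ce^{-\gamma u}\bigl(\sqrt n\,e^{-t}+e^{-u}\|f^{\one}_{t-u}\|\bigr)\qquad(t_0\le u\le t).
\end{equation}
Taking $u=t\to\infty$ in a fixed system shows that $h$ is the limit in \eqref{eq:h}. Taking $u=t_0$ in \eqref{eq:betah} gives $\|h\|\le C\sqrt n$. From \eqref{eq:h}, $\mu(h\eta_x)=1$ for every $x$. So $n\le\|h\|\,\|\sum_x\eta_x\|\le C\sqrt n\|h\|$, by \eqref{eq:P}. This proves (i).

For (ii), let $t=\frac12\log n+s+o(1)$ and $v=p_{(\log n)/2}\xi$. Write $p_t$ as a Poisson$(Kt)$ mixture of powers of $I+Q/K$, and differentiate the Poisson weights. This gives
\begin{equation}\label{eq:slow}
\|Qp_t\xi\|_\infty\le\sqrt{K/t}.
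\end{equation}
Hence $\|p_{t-u}\xi-v\|_\infty\to0$ for each fixed $u$.

Apply \eqref{eq:lin} to a centred flat $F=A$. By Lemma~\ref{lem:flat}, $P_uA$ is flat. So is its linear part, whose coefficients tend to 0 uniformly. Thus $G_u$ is centred and flat. By \eqref{eq:sigma} and \eqref{eq:L4} at time $t-u$,
\[
|\lim\mu_{t-u}(G_u)|\le Ce^{u-s}\lim\|G_u\|\le Ce^{-s-\gamma u}\lim\|A\|.
\]
Therefore
\begin{equation}\label{eq:m}
\lim\mu_t(A)=e^{-s}m(A),\qquad m(A):=\lim_{u\to\infty}\lim\beta_u^v(A).
\end{equation}
Let $\alpha(\xi)$ be the norm of $m$ on centred flat elements. Then $\sigma=\alpha(\xi)e^{-s}$, and $\alpha(\xi)\le C$. By \eqref{eq:L4}, there are good times of the form $\frac12\log n+s+o(1)$ for a dense set of $s$. Proposition~\ref{prop:LAN} and the monotonicity of $d_\xi$ now give the formula in (ii) for all $s$.

Finally, let $\xi=\one$. At such good times, Proposition~\ref{prop:LAN} and \eqref{eq:L4} give
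\[
\lim\|f_t-1\|^2=\exp\bigl(\alpha(\one)^2e^{-2s}\bigr)-1.
\]
On the other hand, \eqref{eq:fh} with $u=s\ge t_0$ gives
\[
\bigl|e^s\lim\|f_t-1\|-\lim\|h\|/\sqrt n\bigr|\le Ce^{-\gamma s}.
\]
Letting $s\to\infty$ identifies $\alpha(\one)$.\qed

\subsection{Proof of Theorem~\ref{thm:detail}(iii)}
The vector $v$ will turn out to be an average of sign vectors, most of which have a small interface. We first show that reversing the signs on one side of a small interface does not change the size of the functional $\beta^v_u$. For $V\subset S$, put
\[
e(V)=\sum_{x\in V,\,y\notin V}\bigl(q(x,y)+q(y,x)\bigr).
\]

\begin{lemma}\label{lem:reflect}
Suppose that $e(V)=o(n)$, and let $v=1_V-1_{V^c}$. For each $F\in\cA_k$ there is $F'\in\cA_k$ of the same norm such that $\lim\beta_u^v(F)=\lim\beta_u^{\one}(F')$ for all $u\ge0$.
\end{lemma}

\begin{proof}
Put $V_0=V$, and define
\[
V_{j+1}=V_j\cup\Bigl\{x:\sum_{y\in V_j}\bigl(q(x,y)+q(y,x)\bigr)>\sqrt{e(V_j)/n}\Bigr\}.
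\]
Then $|V_{j+1}\setminus V_j|\le\sqrt{n\,e(V_j)}$ and $e(V_{j+1})\le e(V_j)+C|V_{j+1}\setminus V_j|$. So $e(V_j)$ and $|V_j\setminus V|$ are $o(n)$ for each fixed $j$. By Schur's test,
\begin{equation}\label{eq:block}
\text{both blocks of $q$ between $V_j$ and $V_{j+1}^c$ have operator norm $o(1)$.}
\end{equation}

Let $E_j$ set to zero the entries of a tensor that have an index outside $V_j$. On bounded sequences of coefficients $\hat F$, modulo null ones, the $E_j$ are increasing orthogonal projections. Let $E$ be their strong limit. Call a bounded, possibly vector-valued, sequence $F$ \emph{inner} if $E\hat F=\hat F$, and \emph{outer} if $E\hat F=0$. In each degree these are complementary closed subspaces. By Lemma~\ref{lem:poly}, $G$ is inner exactly when
\[
\Delta_j(G):=\lim\sum_{x\notin V_j}\|\partial_xG\|^2\longrightarrow0\qquad\text{as }j\to\infty.
\]
Write $c\nabla G=(c_x\partial_xG)_x$. For $G$ of degree at most $l$, it follows from \eqref{eq:leib}, \eqref{eq:comm} and \eqref{eq:block} that
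\[
\Delta_{j+1}(LG)+\Delta_{j+1}(c\nabla G)\le C_l\Delta_j(G).
\]
Hence $LG$, $P_sG$ and $c\nabla G$ are inner whenever $G$ is.

We claim that if $F$ is outer, then $LF$ is outer, and $\mu\langle F,G\rangle\to0$ for every inner $G$ with the same target space. We use induction on the degree of $F$. In degree 0 an outer sequence is null. For the inductive step, fix $j$ and $r\ge1$, and put $\bu=E_j\mu(\nabla^rLF)$. By \eqref{eq:commr},
\[
|\bu|^2=\mu\langle\bu',\nabla^rF\rangle+\mu\langle U,\nabla^{r+1}F\rangle.
\]
By \eqref{eq:block}, we can restrict all indices on the right to $V_{j+1}$, with an error $o(1)$. The first term then tends to 0 because $F$ is outer. In the second, $U$ is inner, since it depends only on the spins in $V_j$, while $E_{j+1}\nabla^{r+1}F$ is outer and of lower degree. So this term also tends to 0. As $\mu(LF)=0$, we conclude that $LF$ is outer, and hence so is $P_sF$.

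Since $\mu(F)\to0$, \eqref{eq:cov} gives
\[
\mu\langle F,G\rangle=o(1)+4\int_0^\infty\mu\langle\nabla P_sF,\,c\nabla P_sG\rangle\,ds.
\]
Replacing $\nabla P_sF$ by $E_j\nabla P_sF$ changes the limit of the integrand by $O(\Delta_j(P_sG)^{1/2})$. After this replacement the limit is 0, by induction. So the integrand tends to 0 for each $s$. It is uniformly Lipschitz in $s$ by Lemma~\ref{lem:poly}, and it is $O(e^{-s})$ by Lemma~\ref{lem:smooth}. Thus the integral tends to 0, and the claim is proved.

Now write $F=F^{\mathrm{in}}+F^{\mathrm{out}}$ and put $F'=F^{\mathrm{in}}-F^{\mathrm{out}}$. The two parts are orthogonal, so $F'$ has the same norm as $F$. Since $P_uF^{\mathrm{out}}$ is outer, $\beta_u^{1_V}(F^{\mathrm{out}})\to0$. Since $P_uF^{\mathrm{in}}$ is inner and $|V_j\setminus V|=o(n)$, also $\beta_u^{1_{V^c}}(F^{\mathrm{in}})\to0$. The lemma follows.
\end{proof}

We can now prove (iii). Let $v=p_{(\log n)/2}\xi$. By the stationarity of $\pi$ and \eqref{eq:slow},
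\[
\sum_{x,y}\pi(x)q(x,y)(v_x-v_y)^2=-2\sum_x\pi(x)v_x(Qv)_x\to0.
\]
Since $\pi\ge1/(Kn)$, Cauchy--Schwarz gives $\sum q(x,y)|v_x-v_y|=o(n)$. For $z\in[-1,1]$ let $V^z=\{x:v_x>z\}$ and $v^z=2\cdot1_{V^z}-\one$. Then
\[
v=\frac12\int_{-1}^1v^z\,dz,\qquad\int_{-1}^1e(V^z)\,dz=o(n).
\]
By Markov's inequality, $e(V^z)=o(n)$ uniformly in $z$ outside a set of measure $o(1)$.

Fix $u\ge t_0$ and a centred flat $A$ with $\|A\|\le1$. The numbers $\beta_u^{v^z}(A)$ are uniformly bounded, and their average over $z$ is $\beta_u^v(A)$. So we can choose a sequence of levels $z$ with $e(V^z)=o(n)$ and $\beta_u^{v^z}(A)\ge\beta_u^v(A)-o(1)$. By Lemma~\ref{lem:reflect} and \eqref{eq:betah},
\[
\lim\beta_u^v(A)\le\lim\|h\|/\sqrt n+Ce^{-\gamma u}.
\]
Letting $u\to\infty$ in \eqref{eq:m} gives $m(A)\le\alpha(\one)$. Hence $\alpha(\xi)\le\alpha(\one)$.\qed

\medskip
We close by justifying the remark after Theorem~\ref{thm:main}. Both calculations use the identities $\mu(h\eta_x)=1$ and $\mu(h\,LF)=-\mu(hF)$, which follow from \eqref{eq:h}.

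\begin{remark}
Let $q$ be random walk at rate $\lambda$ on $D$-regular graphs with $D\to\infty$. Put $\Sigma=\sum_x\eta_x$, and let $F\in\cA_k$. Since $\sum q(x,y)^2=o(n)$, \eqref{eq:dbeta} gives $\beta_u^{\one}(F)=n^{-1/2}\mu(hF)+o(1)$, uniformly in $u\ge0$. By \eqref{eq:P}, $\|4c_x-2(1+\lambda)\|\le CD^{-1/2}$. Also $P_u\Sigma=e^{-u}\Sigma$. So \eqref{eq:cov} gives
\[
n^{-1/2}\mu(\Sigma F)=2(1+\lambda)\int_0^\infty e^{-2u}\beta_u^{\one}(F)\,du+o(1)=(1+\lambda)n^{-1/2}\mu(hF)+o(1).
\]
Thus $n^{-1/2}(\Sigma-(1+\lambda)h)$ is asymptotically orthogonal to every $\cA_k$. Its gradient is bounded, since $\|\nabla h\|\le\|h\|$ by \eqref{eq:dir}. By Theorem~\ref{thm:poly} it tends to 0 in $L^2(\mu)$. Pairing it with $n^{-1/2}h$ gives $\|h\|^2\sim n/(1+\lambda)$.
\end{remark}

\begin{remark}
Consider the path on $\{1,2,3\}$, with rate 1 along each edge in both directions. Stationarity gives $\mu(\eta_1\eta_2)=\mu(\eta_2\eta_3)=4/9$ and $\mu(\eta_1\eta_3)=2/9$. Hence $\Pi_1h=(45\eta_1+27\eta_2+45\eta_3)/67$. For $F=\eta_1\eta_2\eta_3$ we have $LF=2\eta_1+2\eta_3-7F$. So $\mu(hF)=2/3$, whereas $\mu(F\,\Pi_1h)=46/67$. Thus $h$ is not linear. For a disjoint union of such paths, $h$ is the sum of independent copies of this function. So $t_*$ exceeds $\log\|\Pi_1h\|$, the value predicted by linear statistics, by a positive constant.
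\end{remark}

\end{document}
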